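\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Nik}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The time derivative and the parallelogram law]{The time derivative of degenerate parabolic systems and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frehse and Schwarzacher that, for parabolic systems of $p$-Laplace and $p$-Stokes type, $u_t$ has half a derivative in time. The proof uses the convexity of the energy and the parallelogram law. It needs no approximation scheme and no previous information on $u_t$.

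The same idea gives half a derivative of $u_t$ in space, for every $p$, provided $\nabla u$ is square integrable. An example shows that this proviso cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fractional differentiability of $u_t$ for parabolic systems with a convex potential. Frehse and Schwarzacher \cite{FS} proved that $u_t$ has a derivative of order $\frac12$ in time, in the sense of Nikolskij. Their theorem covers the (symmetric) $p$-Laplace system, systems of Orlicz growth and power-law fluids. We prove it again, in this generality, by an elementary argument of about one page.

Several other results on $u_t$ are available. Its square integrability for positive times belongs to the classical theory of convex gradient flows \cite{Bre}. For the $p$-Laplacian see also \cite{Lin,CM}. Burczak and Kaplick\'y \cite{BK} obtained interior estimates for a non-degenerate symmetric $p$-Laplacian by an iteration in Nikolskij spaces. For the scalar homogeneous equation with $p>2$, the derivative $u_t$ is locally bounded \cite{LLYZ} and even locally H\"older continuous \cite{KY}. These interior results do not contain the theorem of \cite{FS}.

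\subsection{The parabolic $p$-Laplace system}
The whole idea can be seen on the system
\[
 u_t-\Div(\abs{Du}^{p-2}Du)=0\quad\text{in }Q_T=(0,T)\times\Omega,
\]
with zero boundary values. Here $D$ is either the gradient or the symmetric gradient. Let $\norm{\cdot}$ be the norm of $L^2(\Omega)$ and let $E(t)=\frac1p\int_\Omega\abs{Du(t)}^p\,dx$. On a time interval $(s,t)$ we test once with $u-u(t)$ and once with $u-u(s)$. By convexity,
\[
 \int_s^t\big(E(r)-E(t)\big)\,dr\le\tfrac12\norm{u(t)-u(s)}^2\le\int_s^t\big(E(s)-E(r)\big)\,dr .
\]
The parallelogram law expresses a second difference through three first differences, and so
\begin{multline}\label{eq:model}
 \tfrac12\norm{u(t+h)-2u(t)+u(t-h)}^2\\
 \le 2h\big(E(t-h)+E(t)+E(t+h)\big)-3\int_{t-h}^{t+h}E(r)\,dr .
\end{multline}
The right-hand side is the error of a quadrature rule which is exact for affine functions. Its integral against a smooth cut-off function is therefore $O(h^3)$, although we only know that $E\in L^1$. Thus $u$ has $\frac32$ derivatives in time, which is the theorem.

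\subsection{General systems}
We treat
\begin{equation}\label{eq:sys}
 u_t-\Div A(x,Du)=f\ \text{ in }Q_T,\qquad u(0)=u_0,
\end{equation}
where $A=\partial_QF$ and $F(x,Q)$ is convex in $Q$. The force $f$ adds one harmless remainder to \eqref{eq:model}. The constant in the final estimate does not depend on $F$ or on $\Omega$.

On the whole space and in the periodic case, \cite{FS} also contains estimates for $u_t$ in space direction. Their order is $\frac14$ in general, and up to $\frac12$ for certain $p$. We obtain the order $\frac13$ in a few lines from the time estimate, and the order $\frac12$ for all $p$ from a variant of \eqref{eq:model}. For this we assume $\nabla u\in L^2(Q_T)$. That property is used in the proofs of \cite{FS}, but it does not follow from $u_0\in L^2(\R^n)$. Without it the spatial estimate is false (Proposition~\ref{pro:example}).

\subsection{Non-Newtonian fluids}
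For fluids of power-law or Carreau type one considers
\begin{equation}\label{eq:stokes}
 u_t-\Div A(x,Du)+\nabla\pi=f,\qquad\Div u=0,\qquad u(0)=u_0,
\end{equation}
with the symmetric gradient. We only test with linear combinations of translates of $u$ and their time averages. These are solenoidal, so \eqref{eq:stokes} needs no separate treatment.

\smallskip
We close with a comparison of methods. The proof in \cite{FS} develops a technique of Frehse and Specovius-Neugebauer \cite{FSN}. It first bounds $u_t$ in $L^\infty(L^2)$ and $\partial_t(\abs{Du}^{(p-2)/2}Du)$ in $L^2$ by Galerkin approximation. It then justifies testing with averaged second differences of $u_t$, and controls the resulting terms by two-sided Taylor estimates for $F$. None of these steps is needed here. We do keep their observation that the energy terms cancel after an averaging in time; our cut-off function performs that averaging.

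The other close predecessor is Savar\'e \cite{Sav}, who obtained Besov regularity of order $\frac32$ for abstract parabolic variational inequalities through error estimates for the backward Euler scheme; see also \cite{NSV}. We quote \cite{Sav} from memory and have not compared its hypotheses with ours. In particular, we do not claim as new that convexity suffices for the time estimate.

Inequality \eqref{eq:evi} below is the well-known evolution variational inequality \cite{AGS,MS}. It is also known to yield $u_t\in L^2$, compare \cite{BDM}. The dyadic passage from second differences to derivatives goes back to Marchaud \cite{Mar}. What we have not seen elsewhere is inequality \eqref{eq:model}, its spatial counterpart \eqref{eq:mixed}, and the proofs built on them.

\section{Assumptions and main results}

Let $\Omega\subset\R^n$ be an arbitrary open set, or a flat torus.

\begin{assumption}\label{ass:phi}
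The function $\phi\in C^1([0,\infty))$ is an $N$-function, and both $\phi$ and its conjugate $\phi^*$ satisfy the $\Delta_2$-condition.
\end{assumption}

\begin{assumption}\label{ass:F}
The function $F:\Omega\times\R^{N\times n}\to[0,\infty)$ is measurable in $x$, and convex and $C^1$ in $Q$. Moreover $F(x,0)=0$, and $A=\partial_QF$ satisfies $\abs{A(x,Q)}\le\Lambda\phi'(\abs Q)$.
\end{assumption}

This includes Assumptions 1.1 and 2.2 of \cite{FS}, whose numbering we always take from the arXiv version. Indeed, their condition (c) gives convexity, and their conditions (b) and (f) give the rest. In the first case one takes $\phi'(s)=(\mu^2+s^2)^{(p-2)/2}s$. In the second case one takes their $\phi$ or, if $\mu>0$, its shift with derivative $\phi'(\mu+s)s/(\mu+s)$. As usual, for $\mu>0$ the function spaces are formed with the shifted function. This makes no difference when $\abs\Omega<\infty$.

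Let $X$ be a closed subspace of $\{w\in L^2(\Omega;\R^N):\nabla w\in L^\phi(\Omega)\}$. For \eqref{eq:sys} with zero boundary values one takes $X=V_0^{1,\phi}\cap L^2$, and for \eqref{eq:stokes} one takes $X=V^{1,\phi}_{0,\Div}\cap L^2$. Here $V_0^{1,\phi}$ and $V^{1,\phi}_{0,\Div}$ are the closures, in the norm $\norm{\nabla\cdot}_{L^\phi}$, of all test functions and of the solenoidal ones. We write $(g,w)=\int_\Omega g\cdot w\,dx$.

A \emph{solution} is a function $u\in C([0,T];L^2(\Omega))$ with $u(0)=u_0$, $u(t)\in X$ for a.e.\ $t$ and $\nabla u\in L^\phi(Q_T)$, such that
\begin{equation}\label{eq:weak}
 (u(t)-u(s),z)=\int_s^t\big[(f,z)-(A(\cdot,Du),Dz)\big]\,dr
\end{equation}
for all $z\in X$ and $0\le s<t\le T$. This is the usual weak solution of monotone operator theory, for which continuity in time is automatic \cite[Chapter~2]{Lio}.

We put $I_a=(a,T-a)$ and $\norm g_{I_a}^2=\int_{I_a}\norm{g(t)}^2\,dt$. The Nikolskij norm is given by
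\[
 \norm g^2_{\Nik^{\frac12,2}(I_a;L^2)}=\norm g_{I_a}^2+\sup_{0<h<T-2a}\frac1h\int_a^{T-a-h}\norm{g(t+h)-g(t)}^2\,dt .
\]
The main theorem is the estimate in time direction.

\begin{theorem}\label{thm:time}
Let Assumptions~\ref{ass:phi} and~\ref{ass:F} hold. Let $u$ be a solution with $u_0\in L^2(\Omega)$ and $f\in W^{1,2}(0,T;L^2(\Omega))$, and put
\[
 M=\norm{u_0}+\norm f_{W^{1,2}(0,T;L^2(\Omega))}.
\]
Then for every $0<a<T/2$ we have $u_t\in\Nik^{\frac12,2}(I_a;L^2(\Omega))$ and
\[
 \norm{u_t}_{\Nik^{\frac12,2}(I_a;L^2)}\le\frac{cM}{a},
\]
where $c$ depends only on $T$.
\end{theorem}

Since $1/a\le T/a^2$, this contains \cite[Theorem~2.3]{FS}, where the bound is $K/a^2$. The dependence on $u_0$ is not displayed there. It cannot be avoided, as the heat equation with $f=0$ shows.

For the sharper of the two spatial estimates we need more structure.

\begin{assumption}\label{ass:space}
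There is $\lambda>0$ such that, for all $x,y$ and all $P\ne Q$,
\begin{align*}
 (A(x,P)-A(x,Q))\cdot(P-Q)&\ge\lambda\,\frac{\phi'(\abs P+\abs Q)}{\abs P+\abs Q}\,\abs{P-Q}^2,\\
 \abs{A(x+y,Q)-A(x,Q)}&\le\Lambda\abs y\,\phi'(\abs Q).
\end{align*}
\end{assumption}

These correspond to conditions (c) and (d) of \cite{FS}, read with the shifted function when $\mu>0$; for the equivalent forms of (c) see \cite{DE}. We write $\Delta_yw=w(\cdot+y)-w$.

\begin{theorem}\label{thm:space}
In the situation of Theorem~\ref{thm:time}, let $\Omega$ be $\R^n$ or a torus, and let $X$ be translation invariant.
\begin{enumerate}
\item If $\nabla u\in L^2(Q_T)$, then for all $y\in\R^n$
\[
 \norm{\Delta_yu_t}_{I_a}\le\frac ca\big(M+\norm{\nabla u}_{L^2(Q_T)}\big)\abs y^{1/3}.
\]
\item If in addition Assumption~\ref{ass:space} holds and $\nabla f\in L^{\phi^*}(Q_T)$, then
\[
 \norm{\Delta_yu_t}_{I_a}\le\frac ca(M+L)\abs y^{1/2},
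\]
where $L^2=\int_{Q_T}\big[\abs{\nabla u}^2+\phi(\abs{\nabla u})+\phi^*(\abs{\nabla f})\big]\,dx\,dt$.
\item If Assumption~\ref{ass:space} holds, $\nabla f\in L^{\phi^*}(Q_T)$ and $\nabla u_0\in L^2(\Omega)$, then $\nabla u\in L^\infty(0,T;L^2(\Omega))$. Hence {\rm(a)} and {\rm(b)} apply.
\end{enumerate}
The constant depends only on $T$ in {\rm(a)}, and on $T,\lambda,\Lambda,\phi$ in {\rm(b)}.
\end{theorem}

By Fubini's theorem, (a) implies that $u_t$ belongs to $L^2(I_a;W^{\frac14,2})$, and hence to $L^2(I_a;\Nik^{\frac14,2})$. This is the conclusion of \cite[Theorem~2.4]{FS}. Part (b) gives the best exponent of \cite[Theorem~2.6]{FS} for all $p$, also for symmetric gradients and for fluids. For periodic solutions with $p\ge2$ the condition $\nabla u\in L^2(Q_T)$ holds automatically. So the order does not drop to $\frac14$ as $p\to\infty$, contrary to the conjecture in \cite[Remark~5.5]{FS}.

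\section{Preliminaries}

\subsection{Notation}
Until the end of Section~\ref{sec:time}, constants $c$ depend only on $T$. For $h\ne0$ we set $D^hu(t)=(u(t+h)-u(t))/h$. The energy is
\[
 \J(r,w)=\int_\Omega F(x,Dw)\,dx-(f(r),w).
\]
Given $0<a<T/2$, we fix $\eta\in C_c^\infty(I_{a/2})$ with
\[
 0\le\eta\le1,\qquad\eta=1\text{ on }I_a,\qquad\abs{\eta'}\le c/a,\qquad\abs{\eta''}\le c/a^2 .
\]
Integrals in $t$ without limits are taken over $(0,T)$.

\subsection{Preliminary estimates}
We start with the standard energy identity.

\begin{lemma}\label{lem:energy}
Let $v\in C([0,T];L^2(\Omega))$ with $v(t)\in X$ for a.e.\ $t$ and $\nabla v\in L^\phi(Q_T)$. Suppose that $v$ satisfies \eqref{eq:weak} with $g\in L^2(Q_T)$ in place of $f$ and $G\in L^{\phi^*}(Q_T)$ in place of $A(\cdot,Du)$. Then for $0\le s<t\le T$
\[
 \tfrac12\norm{v(t)}^2-\tfrac12\norm{v(s)}^2=\int_s^t\big[(g,v)-(G,Dv)\big]\,dr .
\]
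\end{lemma}

\begin{proof}
Let the index $\varepsilon$ denote the average over $(r,r+\varepsilon)$. Using the equation on this interval with $z=v_\varepsilon(r)\in X$, we get
\[
 \tfrac12\tfrac d{dr}\norm{v_\varepsilon}^2=(g_\varepsilon,v_\varepsilon)-(G_\varepsilon,Dv_\varepsilon).
\]
Integrate over $(s,t)$ with $t<T$ and let $\varepsilon\to0$. The averages of $v,g,Dv,G$ converge in $C(L^2),L^2,L^\phi,L^{\phi^*}$, respectively. The case $t=T$ follows by continuity.
\end{proof}

Since $\phi^*(\phi'(s))\le s\phi'(s)\le\phi(2s)$, we have $A(\cdot,Du)\in L^{\phi^*}(Q_T)$. So we may apply the lemma to $v=u-w$ with $w\in X$. By convexity, $A(x,Du)\cdot(Dw-Du)\le F(x,Dw)-F(x,Du)$, and hence
\begin{equation}\label{eq:evi}
 \tfrac12\norm{u(t)-w}^2-\tfrac12\norm{u(s)-w}^2\le\int_s^t\big[\J(r,w)-\J(r,u(r))\big]\,dr .
\end{equation}
This is all that the proof of Theorem~\ref{thm:time} uses of the equation. The choice $w=0$, $s=0$ and Young's inequality give
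\begin{equation}\label{eq:basic}
 \sup_{[0,T]}\norm u^2+\int_{Q_T}F(x,Du)\,dx\,dt\le cM^2 .
\end{equation}

\section{Estimates in time direction}\label{sec:time}

In the presence of a force, the role of $E$ is played by
\[
 e(t)=\J(t,u(t))+\int_0^t(f_t(\rho),u(\rho))\,d\rho .
\]
By \eqref{eq:basic}, $\int\abs e\,dt\le cM^2$. We also need the remainder
\[
 R(s,t)=(t-s)\max_{\sigma,\rho\in[s,t]}\norm{u(\sigma)-u(\rho)}\int_s^t\norm{f_t}\,dr ,
\]
which increases with the interval $[s,t]$.

\begin{lemma}\label{lem:two}
If $s<t$ and $u(s),u(t)\in X$, then
\[
 \int_s^t\big(e(r)-e(t)\big)\,dr-R(s,t)\le\tfrac12\norm{u(t)-u(s)}^2\le\int_s^t\big(e(s)-e(r)\big)\,dr+R(s,t).
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\{s,t\}$. By the definitions of $\J$ and $e$,
\[
 \J(r,u(\sigma))-\J(r,u(r))=e(\sigma)-e(r)+\int_r^\sigma(f_t(\rho),u(\sigma)-u(\rho))\,d\rho .
\]
Therefore
\begin{equation}\label{eq:Je}
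 \int_s^t\big[\J(r,u(\sigma))-\J(r,u(r))\big]\,dr\le\int_s^t\big(e(\sigma)-e(r)\big)\,dr+R(s,t).
\end{equation}
Now take $w=u(t)$ and $w=u(s)$ in \eqref{eq:evi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $0<h\le a/4$. Then $[t-h,t+h]\subset I_{a/4}$ whenever $\eta(t)\ne0$.

\emph{Step 1: first differences.} By \eqref{eq:basic}, $\int\eta(t)R(t,t+h)\,dt\le cM^2h^2$. We multiply the upper bound of Lemma~\ref{lem:two} on $[t,t+h]$ by $\eta(t)$ and integrate:
\[
 \tfrac12\int\eta(t)\norm{u(t+h)-u(t)}^2dt\le\int e(t)\int_0^h\big(\eta(t)-\eta(t-r)\big)\,dr\,dt+cM^2h^2 .
\]
The right-hand side is at most $cM^2h^2/a$. So $u_t$ exists and, for every $a$,
\begin{equation}\label{eq:ut}
 \norm{u_t}_{I_a}^2\le cM^2/a .
\end{equation}
The maximum in $R(s,t)$ can now be bounded by $\int_s^t\norm{u_t}\,dr$. By Cauchy--Schwarz, $R(s,t)\le(t-s)^2\int_s^t(\norm{u_t}^2+\norm{f_t}^2)\,dr$. Using \eqref{eq:ut} on $I_{a/4}$, we find
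\begin{equation}\label{eq:R}
 \int\eta(t)R(t-h,t+h)\,dt\le cM^2h^3/a .
\end{equation}

\emph{Step 2: second differences.} By the parallelogram law,
\begin{multline*}
 \norm{u(t+h)-2u(t)+u(t-h)}^2\\
 =2\norm{u(t+h)-u(t)}^2+2\norm{u(t)-u(t-h)}^2-\norm{u(t+h)-u(t-h)}^2 .
\end{multline*}
We apply the upper bound of Lemma~\ref{lem:two} to the first two terms and the lower bound to the third. For a.e.\ $t$ this gives
\[
 \tfrac12\norm{u(t+h)-2u(t)+u(t-h)}^2\le S_he(t)+5R(t-h,t+h),
\]
where
\[
 S_hg(t)=2h\big(g(t-h)+g(t)+g(t+h)\big)-3\int_{t-h}^{t+h}g(r)\,dr .
\]
The operator $S_h$ is a convolution with an even measure, so $\int\eta\,S_he\,dt=\int e\,S_h\eta\,dt$. It annihilates affine functions, so Taylor's formula gives $\abs{S_h\eta}\le3h^3\max\abs{\eta''}$. Together with \eqref{eq:R} we obtain
\begin{equation}\label{eq:second}
 \norm{u(\cdot+h)-2u+u(\cdot-h)}_{I_a}^2\le cM^2h^3/a^2 .
\end{equation}

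\emph{Step 3: back to $u_t$.} For either sign of $k$ we have
\[
 D^{2k}u(t)-D^ku(t)=\frac{u(t+2k)-2u(t+k)+u(t)}{2k}.
\]
So \eqref{eq:second}, used on $I_{a/2}$, yields $\norm{D^{2k}u-D^ku}_{I_a}\le cM\abs k^{1/2}/a$ for $0<\abs k\le a/8$. We sum over $k=\pm h/2,\pm h/4,\dots$ with a fixed sign. Since $\norm{D^ku-u_t}_{I_a}\to0$ as $k\to0$, this gives
\begin{equation}\label{eq:quot}
 \norm{u_t-D^{\pm h}u}_{I_a}\le cMh^{1/2}/a .
\end{equation}
Finally $D^hu(t)=D^{-h}u(t+h)$, and hence
\[
 u_t(t+h)-u_t(t)=(u_t-D^{-h}u)(t+h)-(u_t-D^hu)(t).
\]
Therefore
\[
 \int_a^{T-a-h}\norm{u_t(t+h)-u_t(t)}^2\,dt\le cM^2h/a^2 .
\]
For $h>a/4$ the same bound follows directly from \eqref{eq:ut}. Together with \eqref{eq:ut}, this proves the theorem.
\end{proof}

\section{Estimates in space direction}

In this section $\Omega$ is $\R^n$ or a torus. For $0<h\le a/4$, estimate \eqref{eq:quot} gives
\begin{equation}\label{eq:split}
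 \norm{\Delta_yu_t}_{I_a}\le cMh^{1/2}/a+\norm{\Delta_yD^hu}_{I_a}.
\end{equation}
For $h>a/4$ this holds without the last term, by \eqref{eq:ut}. So it remains to estimate $\Delta_yD^hu$ for $h\le a/4$.

\begin{proof}[Proof of Theorem~\ref{thm:space}\,{\rm(a)}]
Clearly $\norm{\Delta_yD^hu}_{I_a}\le2\abs yh^{-1}\norm{\nabla u}_{L^2(Q_T)}$. Choose $h=\abs y^{2/3}$ in \eqref{eq:split}.
\end{proof}

From now on Assumption~\ref{ass:space} holds, $\nabla f\in L^{\phi^*}(Q_T)$, and $c$ may also depend on $\lambda,\Lambda,\phi$. We fix $y$ and abbreviate $P=Du(t,x+y)$, $Q=Du(t,x)$ and $\kappa=\abs P+\abs Q$. Put
\[
 W(t)=\Lambda\abs y\int_\Omega\phi'(\kappa)\abs{P-Q}\,dx,\qquad
 m(t)=\int_\Omega\big[\phi(\abs{\nabla u})+\phi^*(\abs{\nabla f})\big]\,dx .
\]
By the inequalities of Young and Jensen,
\begin{equation}\label{eq:fu}
 (\Delta_yf(r),\Delta_yu(t))\le\abs y^2\big(m(r)+m(t)\big).
\end{equation}
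The next lemma is the classical difference quotient estimate.

\begin{lemma}\label{lem:dq}
The function $\norm{\Delta_yu}^2$ is absolutely continuous on $[0,T]$, and
\[
 \tfrac12\tfrac d{dt}\norm{\Delta_yu}^2+W\le c\abs y^2m .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:energy} with $v=\Delta_yu$, $g=\Delta_yf$ and $G=A(x+y,P)-A(x,Q)$. By Assumption~\ref{ass:space} and Young's inequality,
\begin{align*}
 G\cdot(P-Q)&\ge\phi'(\kappa)\Big(\frac\lambda\kappa\abs{P-Q}^2-\Lambda\abs y\abs{P-Q}\Big)\\
 &\ge\phi'(\kappa)\Big(\Lambda\abs y\abs{P-Q}-\frac{\Lambda^2}\lambda\abs y^2\kappa\Big).
\end{align*}
The claim follows from $\kappa\phi'(\kappa)\le c\,\phi(\abs P)+c\,\phi(\abs Q)$ and \eqref{eq:fu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}\,{\rm(b)} and {\rm(c)}]
Lemma~\ref{lem:dq} gives
\[
 \norm{\Delta_yu(t)}^2\le\abs y^2\Big(\norm{\nabla u_0}^2+c\int_0^Tm\,dr\Big),
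\]
which proves (c).

For (b), let $0<h\le a/4$ and let $t$ be such that $v=u(t)$ and $w=u(t+h)$ belong to $X$. Put $w^\pm=w(\cdot\pm y)$. In place of the parallelogram law we use the identity
\begin{align*}
 \norm{\Delta_y(w-v)}^2={}&2\norm{w-v}^2+\sum_\pm\big(\norm{w-w^\pm}^2-\norm{v-w^\pm}^2\big)\\
 &+\norm{\Delta_yv}^2-\norm{\Delta_yw}^2 .
\end{align*}
It follows by expanding the squares, since $(\Delta_yw,\Delta_yv)=(2w-w^+-w^-,v)$.

We will estimate the sum by \eqref{eq:evi}, so we need the energies of $w^\pm$. Let $H(x,Z)=F(x+y,Z)-F(x,Z)$, and take $P,Q$ at time $t+h$. A change of variables gives
\[
 \sum_\pm\J(r,w^\pm)-2\J(r,w)=\int_\Omega\big[H(x,Q)-H(x,P)\big]\,dx+(\Delta_yf(r),\Delta_yw).
\]
Since $\abs{\partial_ZH(x,Z)}\le\Lambda\abs y\phi'(\abs Z)$, the integral is at most $W(t+h)$. The last term is bounded by \eqref{eq:fu}.

Now apply Lemma~\ref{lem:two} to $\norm{w-v}^2$. To the sum apply \eqref{eq:evi} with the comparison functions $w^\pm$, followed by \eqref{eq:Je} with $\sigma=t+h$. The result is
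\begin{equation}\label{eq:mixed}
\begin{aligned}
 \tfrac12\norm{\Delta_y(u(t+h)-u(t))}^2\le{}&2\Big(he(t)+he(t+h)-2\int_t^{t+h}e\,dr\Big)+4R(t,t+h)\\
 &+\tfrac12\norm{\Delta_yu(t)}^2-\tfrac12\norm{\Delta_yu(t+h)}^2\\
 &+hW(t+h)+\abs y^2\int_t^{t+h}\big(m(r)+m(t+h)\big)\,dr .
\end{aligned}
\end{equation}
We multiply by $\eta(t)$, integrate, and treat the three lines in turn.

The bracket in the first line is the error of the trapezoidal rule. Moving it onto $\eta$ as in Step~2 and using \eqref{eq:R}, we see that this line contributes at most $cM^2h^3/a^2$.

The second line contributes
\[
 \tfrac12\int\big(\eta(t)-\eta(t-h)\big)\norm{\Delta_yu(t)}^2\,dt\le cL^2h\abs y^2/a .
\]

The third line obeys the same bound. Indeed, Lemma~\ref{lem:dq} and an integration by parts give
\[
 \int\eta(t-h)W(t)\,dt\le c\abs y^2\int m\,dt+\tfrac12\int\eta'(t-h)\norm{\Delta_yu(t)}^2\,dt\le cL^2\abs y^2/a .
\]

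Altogether
\[
 \norm{\Delta_yD^hu}_{I_a}^2\le\frac c{a^2}\Big(M^2h+L^2\frac{\abs y^2}h\Big).
\]
The choice $h=\abs y$ in \eqref{eq:split} proves (b).
\end{proof}

\section{Appendix}

The following example shows that the hypothesis on $\nabla u$ in Theorem~\ref{thm:space} cannot be omitted. It also shows that Theorem~2.4 in the arXiv version of \cite{FS} needs such a hypothesis.

\begin{proposition}\label{pro:example}
Let $p>2$. There is a solution of $u_t=\Div(\abs{\nabla u}^{p-2}\nabla u)$ on $(0,T)\times\R^n$ with $u_0\in L^2(\R^n)$ such that
\[
 \sup_{h>0}h^{-\alpha}\norm{\Delta_{he_1}u_t}_{I_a}=\infty\qquad\text{for all }\alpha>0\text{ and }0<a<T/2 .
\]
\end{proposition}

\begin{proof}
Let $b(t,x)$ be the Barenblatt solution at time $1+t$, see \cite{DiB}. For $0\le t\le T$ it is a $C^1$ solution that vanishes for $\abs x\ge\rho$, for some $\rho>0$, and $\norm{b_t}_{I_a}>0$. For $j\ge1$ the function
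\[
 b_j(t,x)=2^{-jp/(p-2)}\,b(t,2^jx)
\]
is again a solution. This scaling multiplies each of $\norm b^2$, $\norm{b_t}^2$ and $\int\abs{\nabla b}^p\,dx$ by the same factor $\gamma_j=2^{-j(n+2p/(p-2))}$.

For each $j$ take $N_j=\lceil j^{-2}\gamma_j^{-1}\rceil$ translates of $b_j$. Place all the centres, for all $j$, at mutual distance at least $4\rho$, and let $u$ be the sum. The supports are disjoint and $\sum_jN_j\gamma_j<\infty$. So the series converges in $C([0,T];L^2)$, the series of gradients converges in $L^p(Q_T)$, and $u$ is a solution.

Let $h_j=2^{1-j}\rho$. On the support of each copy of $b_j$ we have $u_t(t,x+h_je_1)=0$. Consequently
\[
 \norm{\Delta_{h_je_1}u_t}_{I_a}^2\ge N_j\gamma_j\norm{b_t}_{I_a}^2\ge j^{-2}\norm{b_t}_{I_a}^2 ,
\]
which decays more slowly than any power of $h_j$.
\end{proof}

\end{document}
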